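\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LL}{\mathbb{L}}
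\newcommand{\RR}{\mathbb{R}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\sM}{\mathrm{s}\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ModCat}{\mathrm{ModCat}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\laxlim}{laxlim}

\title{Lax limits of model categories over $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define diagrams of model categories indexed by a simplicial category and prove that their strict sections present the lax limit of the underlying $\infty$-categories. This removes from a theorem of Harpaz the assumptions that the diagram is combinatorial and factors through the homotopy category, and it allows the index to be any $(\infty,2)$-category. Every diagram of presentable $\infty$-categories is covered. So is every diagram of model categories without simplicial structure, after passing to simplicial objects. We also determine the $2$-categories over which this last step is never needed.
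\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An object of the \textbf{lax limit} of a diagram $\F:\I\to\Cat_\infty$ is a homotopy coherent family of objects $s(i)\in\F(i)$ and maps $\alpha_!s(i)\to s(j)$, one for each arrow $\alpha:i\to j$. Given a set $E$ of arrows, we call such a family \textbf{$E$-coCartesian} if these maps are equivalences for $\alpha\in E$. If the functors $\alpha_!$ have right adjoints $\alpha^*$, we call it \textbf{$E$-Cartesian} if the adjoint maps $s(i)\to\alpha^*s(j)$ are equivalences for $\alpha\in E$. Over an $\infty$-category, these conditions interpolate between the lax limit and the limits of the diagrams of left and of right adjoints. When $\F$ comes from a diagram $\M$ of model categories, one would like to compute all these $\infty$-categories using families which are strictly compatible, that is, using the ordinary category $\Sec_\I(\M)$ of \textbf{sections} of $\M$.

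Harpaz \cite[Theorem 1.1]{Har} showed that this is possible when $\I$ is a fibrant simplicial category and $\M$ is a diagram of simplicial combinatorial model categories which factors through the homotopy category $\Ho(\I)$. The last assumption is a serious one. For example, if $\I$ has one object, with a connected simplicial group of endomorphisms, then it permits only the trivial action. The general case is left open in \cite{Har}, where it is pointed out that even the definition of a diagram of model categories on $\I$ is not evident.

In this paper we give a definition and prove the theorem for it. We allow the mapping complexes $\I(i,j)$ to be any $\infty$-categories, so that $\I$ may be any small $(\infty,2)$-category. A \textbf{Quillen presheaf} on $\I$ consists of model categories $\M(i)$ and, for every simplicial set $K$ over $\I(i,j)$, a left Quillen functor
\[ K\otimes-:\M(i)\longrightarrow\M(j), \]
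subject to the axioms of Definition~\ref{d:presheaf}. The vertices $\alpha$ of $\I(i,j)$ give the transition functors $\alpha_!$, and $K\otimes-$ is a model for their homotopy colimit over $K$. A section is a family of objects $s(i)$ with associative and unital maps $\I(i,j)\otimes s(i)\to s(j)$. We call it $E$-coCartesian, respectively $E$-Cartesian, if
\[ \LL\alpha_!s(i)\to\alpha_!s(i)\to s(j),\qquad\text{respectively}\qquad s(i)\to\alpha^*s(j)\to\RR\alpha^*s(j), \]
is a weak equivalence for every $\alpha\in E$. A Quillen presheaf has a derived diagram $\M_\infty:\I\to\Cat_\infty$. We say that a category with weak equivalences \textbf{presents} its $\infty$-categorical localization. Our main result is the following.

\begin{thm}\label{t:main}
Let $\I$ be a small simplicial category whose mapping complexes are $\infty$-categories, and let $\M$ be a Quillen presheaf on $\I$ with values in arbitrary model categories. Then $\Sec_\I(\M)$, with the levelwise weak equivalences, presents $\laxlim\M_\infty$. For every set $E$ of arrows, the $E$-Cartesian sections and the $E$-coCartesian sections present the corresponding full subcategories of $\laxlim\M_\infty$.

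If the $\M(i)$ are cofibrantly generated, then $\Sec_\I(\M)$ carries a projective model structure with these weak equivalences. If they are left proper and combinatorial, then it has a left Bousfield localization presenting the $E$-Cartesian part of $\laxlim\M_\infty$.
\end{thm}

The next theorem shows how much this covers. We write $\ModCat$ for the $2$-category of model categories, left Quillen functors and all natural transformations between them.

\begin{thm}\label{t:scope}
Let $\I$ be as above.
\begin{enumerate}
\item Let $\M:\I\to\ModCat$ be any functor of $(\infty,2)$-categories, and let $\sM(i)$ be the category of simplicial objects in $\M(i)$. The $\sM(i)$ carry explicit operations $K\otimes-$ whose strict sections present $\laxlim\M_\infty$, and likewise for its $E$-Cartesian and $E$-coCartesian parts. If $\M$ consists of simplicial model categories, simplicial Quillen adjunctions and simplicial transformations, then the $\M(i)$ themselves form a Quillen presheaf with derived diagram $\M_\infty$.
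\item Every diagram of presentable $\infty$-categories and left adjoints indexed by $\I$ is the derived diagram of a Quillen presheaf on $\I$ with values in left proper combinatorial simplicial model categories.
\end{enumerate}
\end{thm}

When the index is a $2$-category $\K$, a pseudofunctor $\M:\K\to\ModCat$ also has a lax limit $\Sec_\K(\M)$ in the classical sense, and one may hope to use it in place of the simplicial objects in (1). This fails in general, and we determine the $2$-categories for which it works.

\begin{thm}\label{t:sharp}
For a small $2$-category $\K$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every pseudofunctor $\M:\K\to\ModCat$, the canonical functor from the category of levelwise cofibrant objects of $\Sec_\K(\M)$ to $\laxlim\M_\infty$ is a localization at the levelwise weak equivalences.
\item For every such $\M$ this functor is essentially surjective.
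\item Every connected component of every hom-category of $\K$ has a terminal object after idempotent completion.
\end{enumerate}
If they hold, then the whole of $\Sec_\K(\M)$ also presents $\laxlim\M_\infty$.
\end{thm}

Condition (c) holds for ordinary categories. It also holds for the $2$-category generated by a monad, and for the $2$-category which classifies lax functors out of an ordinary category. So, for instance, the algebras over a left Quillen monad on any model category present the algebras over the derived monad.

All three theorems rest on a criterion for a single diagram on a $2$-category, Theorem~\ref{t:criterion}. Theorem~\ref{t:sharp} is proved in \S\ref{s:sections}, and the other two in \S\ref{s:proof}.

\begin{rem}
The diagrams of \cite{Har} are Quillen presheaves in our sense, with the same sections (Remark~\ref{r:harpaz}), so Theorem~\ref{t:main} contains the main theorem of that paper. Our model categories are complete and cocomplete, but need not have functorial factorizations. Without cofibrant generation we do not assert that the sections form a model category.
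\end{rem}

\subsection{Relation to other work}
For constant diagrams the comparison is due to Lurie \cite[Proposition 4.2.4.4]{HTT}, for a simplicial index and a simplicial combinatorial model category, and to Cisinski \cite[\S7.9]{Cis}, for an ordinary index and any model category. Homotopy limits over ordinary categories were studied by Bergner \cite{Ber}. Balzin \cite{Bal} proved the comparison for diagrams of arbitrary model categories on an ordinary category, which is the case of Theorem~\ref{t:sharp} with discrete hom-categories. His results and those of \cite{Har} are the closest to ours. He also treats families over Reedy categories whose transition functors are not Quillen functors, which we do not consider.

Our proof compares monads, following the method of Lurie's rectification theorems for algebras and modules \cite{HA}, and uses Cisinski's theory of localization. That diagram categories inherit a cofibration structure without any smallness assumption goes back to Cisinski and R\u{a}dulescu-Banu \cite{RB}. Over an $(\infty,1)$-category, Proposition~\ref{p:free} is closely related to the lax matrix calculus of \cite{CDW}. The slice bicategory behind Definition~\ref{d:presheaf} appears in enriched category theory \cite{FL}. Theorem~\ref{t:scope}(1) combines the simplicial replacement of Bousfield and Kan \cite{BK} with Dugger's use of simplicial objects \cite{Dug}, and the use of contravariant model structures in part (2) follows an idea of Nikolaus and Sagave \cite{NS}. Condition (c) is familiar from the study of categories with exact limit functors \cite{Lau}.

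\section{Lax limits of \texorpdfstring{$\infty$}{infinity}-categories}\label{s:lax}

Indexing categories are small, other categories may be large, and cocompleteness refers to small colimits. We regard a $2$-category as a simplicial category by taking the nerves of its hom-categories, and a pseudofunctor as a functor of $(\infty,2)$-categories. We use three standard facts about a functor $\F:\I\to\Cat_\infty$ of $(\infty,2)$-categories.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The functor $\F$ classifies a fibration $\int\F\to\I$, compatibly with base change, which induces right fibrations on mapping $\infty$-categories. The lax limit $\laxlim\F$ is the $\infty$-category of its sections \cite[Theorems 1 and 3]{GHL}. If the $\I(i,j)$ are Kan complexes, this is the usual $\infty$-category of sections of a coCartesian fibration, as in \cite{GHN,Har}. For a diagram of ordinary categories on a $2$-category it is the classical lax limit.

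\item\label{L2} The lax limit is a weighted limit: $\laxlim\F\simeq\Nat(\W,\F)$, naturally in $\F$, where $\W(j)$ is obtained from the lax slice over $j$ by inverting all $2$-cells \cite[\S5.2]{AHM}, see also \cite[\S5.2]{GHL}.

\item\label{L3} For any $\G:\I\to\Cat_\infty$, the bar resolution of $\G$ expresses $\Nat(\G,\F)$ as the limit of the semi-cosimplicial $\infty$-category
\[ [n]\longmapsto\prod_{i_0,\dots,i_n}\Fun\bigl(\G(i_0),\D_{i_0\dots i_n}\bigr), \]
where $\D_{i_0\dots i_n}=\Fun(\I(i_0,i_1)\times\dots\times\I(i_{n-1},i_n),\F(i_n))$.
\end{enumerate}

We need \ref{L2} only over a $2$-category $\K$, where the weight is explicit. The objects of $\W(j)$ are the $1$-cells with target $j$. For $\alpha:i\to j$ and $\beta:k\to j$, the space $\Map_{\W(j)}(\alpha,\beta)$ is the classifying space of the comma category $\alpha/\beta_*$, whose objects are the pairs $(\epsilon:i\to k,\ \theta:\alpha\Rightarrow\beta\epsilon)$. In particular $\id_j$ is terminal in $\W(j)$.

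Fix $i$, and let $u:\K(i,-)\to\W$ be the transformation classified by $\id_i$. Thus $u_j(\alpha)=\alpha$ and $u_j(\theta)=(\id,\theta)$. Restriction along $u$ is the evaluation functor $\ev_i:\laxlim\F\to\F(i)$. A section $s$, with components $s_j:\W(j)\to\F(j)$, has a \textbf{structure cocone}
\[ \alpha_!s(i)\simeq s_j(\alpha)\longrightarrow s_j(\id_j)=s(j),\qquad\alpha\in\K(i,j). \]

\begin{lem}\label{l:exact}
Let $\beta:k\to j$ be a $1$-cell and $H:\K(i,j)\to\D$ a functor to a cocomplete $\infty$-category. Then the canonical map $\Lan_{u_k}(H\beta_*)\to(\Lan_{u_j}H)\circ\W(\beta)$ is an equivalence.
\end{lem}
\begin{proof}
It suffices to show that the functor of comma $\infty$-categories $u_k/\delta\to u_j/\beta\delta$ is cofinal for each $\delta:l\to k$. Precomposing with $u_l/\id_l\to u_k/\delta$ and using the cancellation property of cofinal maps, we reduce to the case $\delta=\id_k$. Since $\id_k$ is terminal, we then have to consider a functor $\K(i,k)\to u_j/\beta$ over $\K(i,j)$.

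Its target is a right fibration over $\K(i,j)$, with fiber $\Map_{\W(j)}(\alpha,\beta)$ over $\alpha$. By Theorem A \cite[Theorem 4.1.3.1]{HTT}, the functor is therefore cofinal if and only if the induced map
\[ \alpha/\beta_*=\K(i,k)\times_{\K(i,j)}\K(i,j)_{\alpha/}\longrightarrow\Map_{\W(j)}(\alpha,\beta) \]
is a weak homotopy equivalence for every $\alpha$. This map takes $(\epsilon,\theta)$ to the composite of $(\id,\theta):\alpha\to\beta\epsilon$ and $(\epsilon,\id):\beta\epsilon\to\beta$, which is $(\epsilon,\theta)$, and similarly on morphisms. It is thus the canonical map from $\alpha/\beta_*$ to its classifying space.
\end{proof}

\begin{prop}\label{p:free}
Let $\K$ be a $2$-category and $\F:\K\to\Cat_\infty$ a diagram of cocomplete $\infty$-categories and colimit preserving functors. Then $\laxlim\F$ is cocomplete, and the functors $\ev_i$ preserve colimits and are jointly conservative. Each $\ev_i$ has a left adjoint $\Lambda_i$. For a section $s$ and a map $x\to s(i)$, the adjoint map $\Lambda_ix\to s$ is given at $j$ by the map
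\[ \colim_{\alpha\in\K(i,j)}\alpha_!x\longrightarrow s(j) \]
induced by the cocone $\alpha_!x\to\alpha_!s(i)\to s(j)$.
\end{prop}
\begin{proof}
Apply \ref{L3} with $\G=\W$. All terms are cocomplete and all cofaces preserve colimits, so the limit has colimits, computed degreewise. Equivalences are detected in degree $0$. As $s_j(\alpha)\simeq\alpha_!s(i)$, they are detected by the evaluations.

Now apply \ref{L3} to $u$. In each degree, restriction along $u$ has a left adjoint, given by left Kan extension along the functors $u_{i_0}$. These left adjoints commute with the cofaces, in the sense that the Beck--Chevalley maps are invertible. For the zeroth coface this can be checked at each object of $\K(i_0,i_1)$, where it is Lemma~\ref{l:exact}. The other cofaces are given by postcomposition with colimit preserving functors. By \cite[Corollary 4.7.4.18]{HA}, the functor $\ev_i$ induced on limits has a left adjoint, and the adjunction is computed degreewise.

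In degree $0$ this says that $(\Lambda_ix)_j$ is the left Kan extension of $\alpha\mapsto\alpha_!x$ along $u_j$, and that its map to $s_j$ is adjoint to $\alpha_!x\to\alpha_!s(i)\simeq s_ju_j(\alpha)$. Evaluating at the terminal object $\id_j$ gives the formula.
\end{proof}

\section{Categories of sections}\label{s:sections}

The sections of a diagram of model categories need not come with a model structure, so we work in a larger class which is closed under the constructions we need. For a category $\M$ with weak equivalences we write $\gamma:\M\to\M_\infty$ for the localization. If $\M$ has cofibrations, we write $\M^c$ for the full subcategory of cofibrant objects.

\begin{define}\label{d:cof}
In this paper a \textbf{cofibration category} is a cocomplete category $\M$ with classes of cofibrations and weak equivalences such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} the cofibrations contain the isomorphisms and are closed under cobase change, coproducts, and finite and countable composition;
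\item\label{C2} every map with cofibrant domain is a cofibration followed by a weak equivalence;
\item\label{C3} the weak equivalences are exactly the maps inverted by $\gamma$;
\item\label{C4} on cofibrant objects, $\gamma$ preserves coproducts, pushouts along cofibrations and colimits of sequences of cofibrations.
\end{enumerate}
A functor is \textbf{exact} if it preserves colimits, cofibrations, and weak equivalences between cofibrant objects.
\end{define}

Model categories are cofibration categories \cite[\S\S7.5, 7.7, 7.9]{Cis}, and left Quillen functors are exact. Axioms \ref{C3} and \ref{C4} imply:
\begin{enumerate}[label=(C5)]
\item\label{C5} the weak equivalences contain the isomorphisms and satisfy two-out-of-three, and trivial cofibrations between cofibrant objects are stable under coproducts and under cobase change along maps to cofibrant objects.
\end{enumerate}
A cocomplete category satisfying just \ref{C1}, \ref{C2} and \ref{C5} is a homotopy cocomplete category with weak equivalences and cofibrations in the sense of Cisinski. For such categories we have the following results \cite[\S\S7.5--7.7]{Cis}.
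\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The functor $(\M^c)_\infty\to\M_\infty$ is an equivalence. This $\infty$-category is cocomplete, and each of its arrows is equivalent to the image of an arrow of $\M^c$. An exact functor induces a colimit preserving derived functor.
\item\label{F2} Localization commutes with small products of such categories.
\item\label{F3} If \ref{C3} holds, then the nerve of the category of levelwise weak equivalences in $\Fun([n],\M)$ maps by a weak homotopy equivalence to the core of $\Fun([n],\M_\infty)$.
\end{enumerate}

\begin{lem}\label{l:full}
Let $\M$ be a cofibration category, $\C\subseteq\M_\infty$ a replete full subcategory and $\M'\subseteq\M$ its inverse image. Then $\M'_\infty\to\C$ is an equivalence.
\end{lem}
\begin{proof}
Restricting the equivalences of \ref{F3} to the appropriate components identifies the Rezk nerve of $\M'$ with the complete Segal space of $\C$. The completion of the Rezk nerve of any relative category is its localization \cite{MG}.
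\end{proof}

\begin{prop}\label{p:transfer}
Let $\B$ be a cofibration category, $\A$ a cocomplete category and $U:\A\to\B$ a colimit preserving functor with a left adjoint $\Phi$ such that $U\Phi$ is exact. Then $\A$ is a cofibration category whose cofibrations and weak equivalences are created by $U$. The derived functor $U_\infty$ is conservative and preserves colimits. It has the left adjoint $\Phi_\infty$, with unit induced by that of $\Phi\dashv U$.
\end{prop}
\begin{proof}
Axioms \ref{C1} and \ref{C5} are inherited from $\B$. For \ref{C2}, let $a_0\to b$ be a map with $Ua_0$ cofibrant. Given $a_n\to b$ with $Ua_n$ cofibrant, factor $Ua_n\to Ub$ as a cofibration $Ua_n\to z_n$ followed by a weak equivalence $z_n\to Ub$, and set
\[ a_{n+1}=a_n\amalg_{\Phi Ua_n}\Phi z_n . \]
This object maps to $b$. The map $Ua_n\to Ua_{n+1}$ is a cobase change of $U\Phi(Ua_n\to z_n)$, and hence a cofibration. By the triangle identity it factors through $z_n$, so we get a sequence
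\[ Ua_0\to z_0\to Ua_1\to z_1\to\cdots \]
over $Ub$. Put $a=\colim_na_n$, so that $a_0\to a$ is a cofibration. By \ref{C4} and cofinality,
\[ \gamma Ua\simeq\colim_n\gamma Ua_n\simeq\colim_n\gamma z_n \]
over $\gamma Ub$. Every $\gamma z_n\to\gamma Ub$ is an equivalence, and hence so is $\gamma Ua\to\gamma Ub$. By \ref{C3} in $\B$, the map $a\to b$ is a weak equivalence. This proves \ref{C2}.

We may now apply \ref{F1} to $\A$. It shows that $\A_\infty$ is cocomplete and that $U_\infty$ preserves colimits. Since every arrow of $\A_\infty$ comes from $\A^c$, axiom \ref{C3} in $\B$ shows that $U_\infty$ is conservative. Axioms \ref{C3} and \ref{C4} for $\A$ now follow from those for $\B$. Finally, $\Phi\dashv U$ restricts to an adjunction between $\B^c$ and $\A^c$ in which both functors preserve weak equivalences, so it descends to the localizations.
\end{proof}

Let $\K$ be a $2$-category and $\M$ a pseudofunctor from $\K$ to cofibration categories and exact functors. A \textbf{section} consists of objects $s(i)\in\M(i)$ and maps $\alpha_!s(i)\to s(j)$ which are natural in $\alpha\in\K(i,j)$ and compatible with composition and identities. We give the category $\Sec_\K(\M)$ of sections the levelwise cofibrations and weak equivalences.

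Localization of relative categories is a functor of $(\infty,2)$-categories. Applying it to the categories $\M(i)^c$ gives a \textbf{derived diagram} $\M_\infty:\K\to\Cat_\infty$ and a transformation $\M^c\to\M_\infty$. Passing to lax limits, we get a \textbf{comparison functor}
\[ v:\bigl(\Sec_\K(\M)^c\bigr)_\infty\longrightarrow\laxlim\M_\infty, \]
which is compatible with evaluations and structure cocones. Define
\[ T_{ij}:\M(i)\to\M(j),\qquad T_{ij}X=\colim_{\alpha\in\K(i,j)}\alpha_!X, \]
using the ordinary colimit in $\M(j)$.

\begin{thm}\label{t:criterion}
Suppose that every $T_{ij}$ is exact. Then $\Sec_\K(\M)$ is a cofibration category, and $v$ is an equivalence if and only if
\begin{equation}\label{e:flat}
\colim_{\alpha\in\K(i,j)}\gamma(\alpha_!X)\longrightarrow\gamma(T_{ij}X)
\end{equation}
is an equivalence for all $i,j$ and all cofibrant $X\in\M(i)$.
\end{thm}
\begin{proof}
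By \ref{F2}, $\B=\prod_i\M(i)$ is a cofibration category with $\B_\infty\simeq\prod_i\M(i)_\infty$. The transition functors preserve colimits, so $\Sec_\K(\M)$ has colimits, computed levelwise. The forgetful functor $U:\Sec_\K(\M)\to\B$ has a left adjoint $\Phi$, given by
\[ (\Phi X)(j)=\coprod_iT_{ij}X(i) \]
with structure maps induced by composition in $\K$. Thus $U\Phi$ is exact, and Proposition~\ref{p:transfer} applies.

The functor $v$ lies over $\B_\infty$. By Propositions~\ref{p:transfer} and~\ref{p:free}, its source and target are cocomplete, and their functors to $\B_\infty$ are conservative, preserve colimits and have left adjoints. These left adjoints are $\Phi_\infty$ and $\Lambda:x\mapsto\coprod_i\Lambda_ix(i)$. By the Barr--Beck theorem, in the form \cite[Corollary 4.7.3.16]{HA}, $v$ is an equivalence if and only if the canonical map $\Lambda\gamma X\to v\gamma\Phi X$ is an equivalence for every cofibrant $X\in\B$.

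The composite $\alpha_!X(i)\to\alpha_!(\Phi X)(i)\to(\Phi X)(j)$ is the canonical map into the colimit. Hence, by Proposition~\ref{p:free} and \ref{C4}, the value of $\Lambda\gamma X\to v\gamma\Phi X$ at $j$ is the coproduct over $i$ of the maps \eqref{e:flat} for $X(i)$. This proves sufficiency. For necessity, take $X$ to be initial at all indices but one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Assume (c). Let $A$ be a component of $\K(i,j)$ and $t$ a terminal object of its idempotent completion $\widehat A$. The functor $\alpha\mapsto\alpha_!$ extends to $\widehat A$, and $t_!$ is left Quillen because it is a retract of a left Quillen functor. The inclusion $A\subseteq\widehat A$ is cofinal, since each comma category $x/A$ is a retract of one with an initial object. So for cofibrant $X$ the colimits of $\alpha_!X$ and of $\gamma(\alpha_!X)$ over $A$ are $t_!X$ and $\gamma(t_!X)$. Taking the coproduct over the components, we see that $T_{ij}$ is exact and that \eqref{e:flat} is an equivalence. Theorem~\ref{t:criterion} and \ref{F1} give (a) and the last assertion. Clearly (a) implies (b).

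Now suppose that (c) fails for $\K(i,j)$. We construct a diagram for which (b) fails. Write $y$ for the Yoneda embedding, put $R=\coprod_{\alpha\in\K(i,j)}y(\alpha)$, and let $D$ be the simplicial presheaf on $\K(i,j)$ with $D_n=R^{n+1}$. Its values are contractible Kan complexes. However, there is no map $*\to D$. Indeed, on each component of $\K(i,j)$ such a map would exhibit the terminal presheaf as a retract of a representable one, and so give a terminal object in the idempotent completion.

Let $\cP(k)$ be the projective model category of simplicial presheaves on $\K(i,k)$. Let $\cQ(k)$ be the \emph{opposite} of the projective model category of simplicial presheaves on $\K(k,j)$. Left Kan extension along postcomposition makes $\cP$ a pseudofunctor $\K\to\ModCat$, and restriction along precomposition does the same for $\cQ$. Define
\[ \Psi_k:\cP(k)\to\cQ(k),\qquad\Psi_k(P)(\beta)=\Map(P,D\circ\beta_*). \]
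These functors are pseudonatural in $k$, and $\Psi_k$ has the right adjoint which sends $Q$ to $\alpha\mapsto\Map(Q,D\circ\alpha^*)$, where $\alpha^*$ denotes precomposition. Since $D\to*$ is an objectwise trivial fibration, $\Psi_k$ sends cofibrations to trivial cofibrations. It is thus left Quillen, and its derived functor is constant at the initial object.

Let $\M(k)$ be the category of triples $(P,Q,\Psi_kP\to Q)$, where the last map is taken in $\cQ(k)$. Give it the Reedy model structure, with levelwise fibrations and weak equivalences. The levelwise transition functors make $\M$ a pseudofunctor $\K\to\ModCat$. By the implication (c)$\Rightarrow$(a) for the category $[1]$, the $\infty$-category $\M(k)_\infty$ is the lax limit of the derived functor of $\Psi_k$. Therefore the projection $\M_\infty\to\cP_\infty\times\cQ_\infty$ is an equivalence.

Consider the object of $\laxlim\M_\infty$ whose $\cP$-part is $\Lambda_i(y(\id_i))$ and whose $\cQ$-part is the initial section. Its $\cP$-part at $i$ receives a map from $y(\id_i)$, and its $\cQ$-part at $j$ is the terminal presheaf. If it came from a strict section $(P_k,Q_k)_k$, then $P_i(\id_i)$ and $Q_j(\id_j)$ would both be nonempty. A vertex of $P_i(\id_i)$ gives a cocone
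\[ y(\alpha)=\alpha_!y(\id_i)\to\alpha_!P_i\to P_j,\qquad\alpha\in\K(i,j), \]
that is, a map $*\to P_j$. A vertex of $Q_j(\id_j)$ gives a vertex of $\Psi_j(P_j)(\id_j)$, that is, a map $P_j\to D$. Their composite is a map $*\to D$, a contradiction.
\end{proof}

\section{Quillen presheaves on simplicial categories}\label{s:presheaves}

From now on $\I$ is a simplicial category whose mapping complexes are $\infty$-categories. There is a bicategory with the same objects as $\I$ and with hom-categories $\sSet_{/\I(i,j)}$. The composite of $K\to\I(i,j)$ and $L\to\I(j,k)$ is
\[ L\times K\to\I(j,k)\times\I(i,j)\to\I(i,k), \]
and the units are the vertices $\{\id_i\}$. By a \textbf{prism} we mean a product $P=\Delta^{n_1}\times\dots\times\Delta^{n_r}$ with $r\geq0$. We denote its terminal vertex by $\omega$.

\begin{define}\label{d:presheaf}
A \textbf{Quillen presheaf} on $\I$ is a pseudofunctor on this bicategory, written $i\mapsto\M(i)$ and $K\mapsto K\otimes-$, such that:
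\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} each $\M(i)$ is a model category and each $K\otimes-$ is left Quillen;
\item\label{Q2} each functor $-\otimes X$ preserves colimits, and sends monomorphisms to cofibrations if $X$ is cofibrant;
\item\label{Q3} for $X$ cofibrant and $P\to\I(i,j)$ a prism, $\{\omega\}\otimes X\to P\otimes X$ is a weak equivalence.
\end{enumerate}
A \textbf{presheaf of cofibration categories} is defined in the same way, with cofibration categories and exact functors in \ref{Q1}. For a vertex $\alpha$ we put $\alpha_!=\{\alpha\}\otimes-$.

A \textbf{section} consists of objects $s(i)\in\M(i)$ and maps $\I(i,j)\otimes s(i)\to s(j)$ satisfying the associativity and unit laws. Sections form a category $\Sec_\I(\M)$.
\end{define}

The three axioms hold whenever $\otimes$ is a left Quillen bifunctor for the contravariant model structure on $\sSet_{/\I(i,j)}$. Over a Kan complex this is the usual slice model structure.

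\begin{example}
A simplicial functor $B:\I\to\sSet$ gives a Quillen presheaf with $\M(i)=\sSet_{/B(i)}$ and $K\otimes X=K\times X$, which maps to $B(j)$ through $\I(i,j)\times B(i)$. Let $\I$ have one object, with a connected non-contractible simplicial group $G$ of endomorphisms, and let $G$ act on itself. The sections are the $G$-objects over $G$, and they present the $\infty$-category $\cS$ of spaces. The constant diagram with the same fiber has the different lax limit $\cS_{/G\times BG}$. By Theorem~\ref{t:main}, the derived diagram therefore does not factor through $\Ho(\I)$.
\end{example}

To construct the derived diagram we replace $\I$ by a $2$-category. Let $\Pi$ be the category whose objects are the finite sequences $(n_1,\dots,n_r)$ and whose morphisms are all maps between the corresponding prisms. It contains $\Delta$ as a full subcategory, and concatenation is a strict monoidal structure on it. Call a map of prisms \textbf{marked} if it preserves the terminal vertex.

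For a simplicial set $S$, let $q:\Pi_{/S}\to S$ be the map which sends a chain $P_0\to\dots\to P_m\to S$ to the $m$-simplex spanned by the images of the terminal vertices in $P_m$. Its restriction to $\Delta_{/S}$ is the last vertex map. That map is a localization at the marked arrows \cite[Proposition 7.3.15]{Cis}, and in particular is cofinal.

\begin{lem}\label{l:prism}
Let $S$ be a simplicial set and $\D$ an $\infty$-category.
\begin{enumerate}
\item A functor $\Pi_{/S}\to\D$ which inverts the marked arrows is a left Kan extension of its restriction to $\Delta_{/S}$. Moreover, $q:\Pi_{/S}\to S$ is a localization at the marked arrows.
\item Let $\D$ be cocomplete, and let $G:\sSet_{/S}\to\D$ preserve coproducts, pushouts along monomorphisms and colimits of sequences of monomorphisms. Then $\colim_{\Delta_{/K}}G\to G(K)$ is an equivalence for every $K\in\sSet_{/S}$.
\end{enumerate}
\end{lem}
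\begin{proof}
(1) Let $H:\Delta_{/S}\to\D$ invert the marked arrows, and let $P\to S$ be a prism. The restriction of $H$ to $\Delta_{/P}$ factors through the cofinal map $\Delta_{/P}\to P$, so it has the colimit $H(\{\omega\})$. Hence the left Kan extension of $H$ to $\Pi_{/S}$ exists, and an extension of $H$ is a left Kan extension if and only if it inverts all inclusions $\{\omega\}\subseteq P$. By two-out-of-three, this means that it inverts all marked arrows. It follows from \cite[Proposition 4.3.2.15]{HTT} that $\Delta_{/S}\subseteq\Pi_{/S}$ induces an equivalence on localizations, which proves the claim about $q$.

(2) The functor $K\mapsto\Delta_{/K}$, with values in simplicial sets, preserves colimits and monomorphisms. Hence $K\mapsto\colim_{\Delta_{/K}}G$ has the same preservation properties as $G$ \cite[\S4.2.3]{HTT}. The claim holds for $K=\Delta^n$, where $\Delta_{/K}$ has a terminal object, and follows in general by induction on skeleta.
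\end{proof}

For cofibrant $X$, part (2) applies to $\gamma(-\otimes X)$, by \ref{Q2} and \ref{C4}. It gives
\begin{equation}\label{e:hocolim}
\gamma(K\otimes X)\simeq\colim_{\Delta^n\to K}\gamma(\Delta^n\otimes X).
\end{equation}
So, given \ref{Q2} and \ref{Q3}, the functors $K\otimes-$ preserve weak equivalences between cofibrant objects as soon as the functors $\alpha_!$ do.

Let $\Pi\I$ be the $2$-category with the objects of $\I$, with hom-categories $\Pi_{/\I(i,j)}$, and with composition given by concatenation. The maps $q$ are compatible with products of prisms, so they define a simplicial functor $q:\Pi\I\to\I$.

\begin{lem}\label{l:resolve}
Restriction along $q$ identifies functors $\I\to\Cat_\infty$ with functors $\Pi\I\to\Cat_\infty$ which invert the marked $2$-cells. For every $\F:\I\to\Cat_\infty$ it induces an equivalence $\laxlim\F\simeq\laxlim(\F q)$.
\end{lem}
\begin{proof}
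Model $(\infty,2)$-categories by categories enriched in marked simplicial sets. The marked $2$-cells of $\Pi\I$ contain the identities and are closed under horizontal composition. Marking them is therefore a pushout along the cofibrations which mark a single $2$-cell, and so it inverts them universally. After this marking, $q$ is a weak equivalence by Lemma~\ref{l:prism}(1). Thus for every $(\infty,2)$-category $\mathcal{X}$, the functor $\Fun(\I,\mathcal{X})\to\Fun(\Pi\I,\mathcal{X})$ is fully faithful, and its image consists of the functors inverting the marked $2$-cells. This proves the first claim.

By \ref{L1}, the second claim says that $\Fun_{/\I}(\I,\int\F)\to\Fun_{/\I}(\Pi\I,\int\F)$ is an equivalence. Right fibrations are conservative, so every functor $\Pi\I\to\int\F$ over $\I$ inverts the marked $2$-cells. The claim now follows from the same universal property.
\end{proof}

A presheaf of cofibration categories $\M$ on $\I$ restricts to a pseudofunctor $\M^\Pi$ on $\Pi\I$. By \ref{Q3}, the derived diagram of $\M^\Pi$ inverts the marked $2$-cells. We define the \textbf{derived diagram} $\M_\infty:\I\to\Cat_\infty$ to be the essentially unique functor with $\M_\infty q\simeq(\M^\Pi)_\infty$. It sends $i$ to $\M(i)_\infty$ and $\alpha$ to $\LL\alpha_!$.

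\section{Proofs of the main theorems}\label{s:proof}

We first prove the comparison for cofibration categories, since Theorem~\ref{t:scope} needs it in that generality.

\begin{thm}\label{t:general}
Let $\M$ be a presheaf of cofibration categories on $\I$. Then $\Sec_\I(\M)$ is a cofibration category under the levelwise structure, and there is a canonical equivalence
\[ \Sec_\I(\M)_\infty\simeq\laxlim\M_\infty \]
compatible with evaluations and structure maps. Every replete full subcategory of $\laxlim\M_\infty$ is presented by the sections which map into it.
\end{thm}
\begin{proof}
Put $S=\I(i,j)$. Every prism is the colimit of its simplices, so the colimit of the inclusion $\Pi_{/S}\to\sSet_{/S}$ agrees with the colimit over $\Delta_{/S}$, which is $S$. By \ref{Q2}, the functor $T_{ij}$ associated with $\M^\Pi$ is therefore $S\otimes-$, and it is exact by \ref{Q1}.

It also follows that a map $S\otimes s(i)\to s(j)$ is the same as a natural family of maps $P\otimes s(i)\to s(j)$ for $P\in\Pi_{/S}$. Since $\otimes$ preserves colimits in each variable, associativity can be tested on pairs of prisms. Hence $\Sec_\I(\M)\cong\Sec_{\Pi\I}(\M^\Pi)$.

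For cofibrant $X\in\M(i)$, consider the maps
\[ \colim_{\Delta^n\to S}\gamma(\Delta^n\otimes X)\longrightarrow\colim_{P\in\Pi_{/S}}\gamma(P\otimes X)\longrightarrow\gamma(S\otimes X). \]
The first is an equivalence by \ref{Q3} and Lemma~\ref{l:prism}(1), and the composite is an equivalence by \eqref{e:hocolim}. So the second, which is \eqref{e:flat}, is an equivalence. Theorem~\ref{t:criterion}, \ref{F1} and Lemma~\ref{l:resolve} now give
\[ \Sec_\I(\M)_\infty\simeq\laxlim(\M_\infty q)\simeq\laxlim\M_\infty . \]
The last assertion is Lemma~\ref{l:full}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By choosing a levelwise cofibrant replacement of a section $s$, we see that the structure map of its image at $\alpha$ is $\LL\alpha_!s(i)\to\alpha_!s(i)\to s(j)$. The adjoint of this map is $s(i)\to\alpha^*s(j)\to\RR\alpha^*s(j)$. So the first paragraph of the theorem follows from Theorem~\ref{t:general}.

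Let $\Phi_i$ be the left adjoint of evaluation at $i$ on strict sections, so that $(\Phi_iX)(j)=\I(i,j)\otimes X$. By \ref{Q1}, it sends cofibrations and trivial cofibrations to levelwise ones. Limits and colimits of sections are computed levelwise. If the $\M(i)$ are cofibrantly generated, it follows that the images under the $\Phi_i$ of the generating sets permit the small object argument, and that cell complexes built from the images of trivial cofibrations are levelwise trivial cofibrations. The transfer theorem \cite[Theorem 11.3.2]{Hir} then gives the projective model structure.

If the $\M(i)$ are combinatorial, then so is this structure, because sections are algebras over a colimit preserving monad. Projective cofibrations are levelwise cofibrations, so left properness is inherited too. In this case the left Bousfield localization at any set of maps exists \cite[Theorem 4.7]{Bar}. We localize at the maps $\Phi_j(\alpha_!X)\to\Phi_iX$ adjoint to $\alpha_!X\to\I(i,j)\otimes X$. Here $\alpha:i\to j$ runs through $E$, and $X$ runs through a set of cofibrant objects generating $\M(i)_\infty$ under colimits. On derived mapping spaces into a section $s$, such a map induces
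\[ \Map(X,s(i))\to\Map(X,\RR\alpha^*s(j)). \]
The local objects are therefore the $E$-Cartesian sections, and the localized model category presents the full subcategory that they span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scope}(1)]
The derived diagram $\M_\infty$ is here the composite $\I\to\ModCat\to\Cat_\infty$. Give $\sM(i)$ the levelwise cofibrations. By Theorem~\ref{t:criterion} for the constant diagram on $\Delta^{\op}$, the levelwise weak equivalences make it a cofibration category presenting $\Fun(\Delta^{\op},\M(i)_\infty)$. The colimit functor from this $\infty$-category to $\M(i)_\infty$ is a reflective localization, since $\Delta^{\op}$ is weakly contractible. We take as weak equivalences in $\sM(i)$ the maps which it inverts. Then $\sM(i)$ is again a cofibration category, and the constant object functor $c:\M(i)\to\sM(i)$ induces an equivalence on localizations.

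For $K\to\I(i,j)$ and $X\in\sM(i)$ define
\begin{equation}\label{e:BK}
(K\otimes X)_m=\coprod_{\sigma\in K_m}\sigma(0)_!X_m .
\end{equation}
An operator $f:[l]\to[m]$ maps the summand of $\sigma$ to that of $f^*\sigma$, by means of $X(f)$ and the transformation $\sigma(0)_!\Rightarrow\sigma(f(0))_!$ associated with the edge of $\sigma$ joining these vertices. The pseudofunctor structure of $\M$ gives coherent isomorphisms $L\otimes(K\otimes X)\cong(L\times K)\otimes X$ and $\{\id\}\otimes X\cong X$. Axiom \ref{Q2} is clear from the formula.

For a prism $P$, the transformations $\sigma(0)_!\Rightarrow\omega_!$ define a retraction
\[ e:P\otimes X\to\omega_!X \]
of the map in \ref{Q3}. Let $h:P\times\Delta^1\to P$ be the homotopy from the identity to the constant map at $\omega$. For $\tau\in(\Delta^1)_m$, map the summand of $\sigma$ to that of $h(\sigma,\tau)$, using the inequality $\sigma(0)\leq h(\sigma,\tau)(0)$. Since $P$ is a poset, these maps are compatible with simplicial operators. They form a simplicial homotopy showing that $e$ is a simplicial homotopy equivalence. Such maps induce equivalences on colimits over $\Delta^{\op}$, so \ref{Q3} holds.

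The functors $K\otimes-$ preserve colimits and cofibrations. The functors $\alpha_!$ preserve weak equivalences between cofibrant objects of $\sM(i)$, because $\LL\alpha_!$ preserves colimits. By \eqref{e:hocolim}, all $K\otimes-$ are exact. Thus $\sM$ is a presheaf of cofibration categories.

To identify its derived diagram, let $\N(i)$ be the relative category of weak equivalences $X\to cY$ with $X\in\sM(i)^c$ and $Y\in\M(i)^c$. Let a prism $P$ send such an object to the composite
\[ P\otimes X\xrightarrow{\ e\ }\omega_!X\longrightarrow c(\omega_!Y). \]
The map $e$ is natural in $P$ and $X$ and compatible with products of prisms. Hence $\N$ is a pseudofunctor on $\Pi\I$, with pseudonatural projections
\[ (\sM^\Pi)^c\longleftarrow\N\longrightarrow\M^cq . \]
At each $i$, the right projection has the right adjoint $Y\mapsto\id_{cY}$, and the unit and counit are weak equivalences. The composite of this right adjoint with the left projection is $c$. So both projections induce equivalences on localizations, and $(\sM)_\infty\simeq\M_\infty$ by Lemma~\ref{l:resolve}. Theorem~\ref{t:general} now proves the first assertion.

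Suppose finally that $\M$ is simplicial. For $X\in\M(i)$ define $K\otimes X$ to be the geometric realization $|K\otimes cX|$ of \eqref{e:BK}. Associativity follows because the transition functors preserve realizations, and the realization of a bisimplicial object is that of its diagonal. Degeneracy operators preserve the initial vertex, so the latching maps of $K\otimes cX$ are the inclusions of the summands indexed by degenerate simplices. Since realization is left Quillen for the Reedy structure, \ref{Q1} and \ref{Q2} follow. Axiom \ref{Q3} holds because $|e|$ is a homotopy equivalence. The derived diagram is identified as in the previous paragraph, with $\M$ in place of $\sM$ and the identity in place of $c$.
\end{proof}

\begin{rem}\label{r:harpaz}
If $\I$ is fibrant and the simplicial diagram $\M$ factors through $\Ho(\I)$, the last construction reduces to $K\otimes X=\coprod_\alpha K^\alpha\otimes\alpha_!X$. Here $\alpha$ runs over the components of $\I(i,j)$, the part of $K$ over $\alpha$ is denoted $K^\alpha$, and the tensor on the right is that of the simplicial model category $\M(j)$. The resulting sections are exactly the simplicial sections of \cite{Har}.
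\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:scope}(2)]
Let $\F:\I\to\Cat_\infty$ be the diagram. Choose a regular cardinal $\kappa$ such that every $\F(i)$ is $\kappa$-compactly generated and every transition functor preserves $\kappa$-compact objects. The $\kappa$-compact objects then form a subdiagram of essentially small $\infty$-categories. By rectification \cite[\S A.3.4]{HTT}, it is equivalent to a simplicial functor $C:\I\to\sSet$ with values in $\infty$-categories. Put
\[ \M(i)=\sSet_{/C(i)},\qquad K\otimes X=K\times X, \]
where $K\times X$ maps to $C(j)$ through the action $\I(i,j)\times C(i)\to C(j)$.

The contravariant model structure on $\M(i)$ is left proper, combinatorial and simplicial. It presents the presheaf $\infty$-category $\PSh(C(i))$, by sending $X$ to the colimit of $X\to C(i)\to\PSh(C(i))$; see \cite[\S5.1.1]{HTT} and \cite[\S7.8]{Cis}. Now $\F(i)\simeq\Ind_\kappa C(i)$ is an accessible localization of $\PSh(C(i))$. We give $\M(i)$ the corresponding left Bousfield localization \cite[\S A.3.7]{HTT}, which is again left proper, combinatorial and simplicial. Its cofibrations are the monomorphisms, and its weak equivalences are the maps inverted by
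\[ \ell_i(X)=\colim\bigl(X\to C(i)\to\F(i)\bigr). \]
The functor $\ell_i$ induces an equivalence $\M(i)_\infty\simeq\F(i)$.

The transition functors of $\F$ preserve colimits, so $\ell_j(K\times X)\simeq\colim_{\alpha\in K}\alpha_!\ell_i(X)$, naturally in $K$ and $X$. Hence $K\otimes-$ preserves weak equivalences, and \ref{Q3} holds. The functor $\otimes$ also preserves monomorphisms and colimits in each variable, so it has right adjoints in each variable and satisfies \ref{Q1} and \ref{Q2}. Thus $\M$ is a Quillen presheaf.

It remains to make the equivalences $\ell_i$ natural. The $2$-category $\Pi\I$ acts on the categories $\Pi_{/C(i)}$ by concatenation, compatibly with the two maps
\[ C(i)\xleftarrow{\ q\ }\Pi_{/C(i)}\longrightarrow\M(i). \]
The left map is the localization at the marked arrows by Lemma~\ref{l:prism}(1), and the right map sends marked arrows to weak equivalences. Localizing and applying Lemma~\ref{l:resolve}, we get a transformation $\eta:C\to\M_\infty$. The composite $\ell_i\eta_i$ is the inclusion $C(i)\to\F(i)$, so $\eta_i$ exhibits $\M(i)_\infty$ as $\Ind_\kappa C(i)$.

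Consequently, for any cocomplete $\D$, restriction along $\eta_i$ identifies colimit preserving functors $\M(i)_\infty\to\D$ with functors $C(i)\to\D$ preserving $\kappa$-small colimits. Applying this in each degree of \ref{L3}, we see that the inclusion $C\to\F$ extends along $\eta$ to a transformation $\M_\infty\to\F$ with colimit preserving components. By uniqueness of such extensions, these components are the equivalences $\ell_i$.
\end{proof}

\end{document}
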